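\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\veps}{\varepsilon}
\newcommand{\wti}{\widetilde}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Real}{Re}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title[The Essential Spectrum of Unbounded Matrices]{The Essential Spectrum of
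Unbounded Band and Jacobi Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the essential spectrum of every selfadjoint band matrix, with no
condition on the size of its entries, is the union of the spectra of its
renormalized right limits. For bounded matrices this gives the theorem of Last and
Simon. We also find all locally finite graphs on which such a formula holds for
every selfadjoint Jacobi matrix. It holds exactly when the path-width is finite,
and it holds with the closure of the union exactly when the tree-width is finite.
In particular, it fails on $\bbZ^\nu$ for $\nu\geq2$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The essential spectrum of a Jacobi matrix depends only on what the matrix looks
like far away. For bounded matrices this principle has an exact form. Let $J$ have
diagonal entries $b_n$ and off-diagonal entries $a_n$, $n\geq1$. A two-sided matrix
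$J^{(r)}$ is a right limit of $J$ if it is the entrywise limit of the translates of
$J$ by some sequence $n_j\to\infty$.

\begin{theorem}[Last--Simon \cite{LS}]\label{T1.1}
If $\sup_n(\abs{a_n}+\abs{b_n})<\infty$, then
\begin{equation}\label{1.1}
\sigma_\ess(J)=\overline{\bigcup_r\sigma(J^{(r)})}
\end{equation}
\end{theorem}

It is now known that the closure can be omitted; see \cite{RRS,LiS} and
\cite[Section~7.2]{Sim}. Last and Simon also treat Jacobi matrices on $\bbZ^\nu$,
and they allow $b_n$ to be unbounded. The hypothesis that they cannot drop, as they
point out after their Theorem~3.4, is $\sup_n\abs{a_n}<\infty$. We will remove it,
for matrices of any band width, and then determine on which graphs it can be
removed.

The first task is to say what a limit is. Take $a_n=\sqrt n$ and $b_n=0$, so that
$\sigma_\ess(J)=\bbR$. The entries have no finite limit points. The spectral measure
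of $\delta_n$ has the square of a Hermite function as its density, and it tends
vaguely to zero. By the classical asymptotics of these functions, however, the
spectral measure of $n^{1/4}\delta_n$ tends to $dx/2\pi$, which has the right
support. So we will follow a few neighboring sites to infinity and rescale them as
they move. Write $R(z)=(J-z)^{-1}$, and let $P_J(dx)$ be the projection-valued
measure of $J$.

\begin{definition}
Let $J$ be a selfadjoint operator on $\ell^2(\{1,2,\dots\})$ whose domain contains
every $\delta_n$, with $\langle\delta_n,J\delta_{n'}\rangle=0$ for $\abs{n-n'}>d$.
We call $J$ a \emph{selfadjoint band matrix}. Let $n_j\to\infty$, and let
$B_j\colon\bbC^m\to\ell^2([n_j-d,n_j+d])$ be linear maps with
\begin{equation}\label{1.2}
R(i)B_j\to0\ \text{ weakly},\qquad
B_j^*P_J(dx)B_j\to d\mu(x)\ \text{ vaguely}
\end{equation}
Then multiplication by $x$ on $L^2(d\mu)$ is called a \emph{renormalized right
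limit}, $\wti J$, of $J$. The set of these limits is $\calR$.
\end{definition}

Thus $\sigma(\wti J)=\supp\mu$, which is the union of the supports of the diagonal
entries of $\mu$ and may be empty. The first condition in \eqref{1.2} bounds the
integrals of $(1+x^2)^{-1}$, so the second then holds along a subsequence. In other
words, we take a $(2d+1)\times(2d+1)$ block of the Green's function, apply a
congruence, and pass to a limit modulo additive constants.

\begin{theorem}\label{T1.2}
For every selfadjoint band matrix,
\begin{equation}\label{1.3}
\sigma_\ess(J)=\bigcup_{\wti J\in\calR}\sigma(\wti J)
\end{equation}
\end{theorem}

No growth, regularity, nondegeneracy, or limit point condition is imposed, and no
closure is taken. All selfadjoint block Jacobi matrices with blocks of a fixed
finite size are included.

To recover Theorem~\ref{T1.1}, let $J$ be bounded. Then \eqref{1.2} makes the $B_j$
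bounded. Along a subsequence, the translates of $J$ converge to a right limit
$J^{(r)}$ and those of $B_j$ to some $B$. Hence $d\mu=B^*P_{J^{(r)}}(dx)B$ and
$\sigma(\wti J)\subset\sigma(J^{(r)})$. With the elementary inclusion
$\sigma(J^{(r)})\subset\sigma_\ess(J)$, we obtain \eqref{1.1} without the closure.
If $J$ is also tridiagonal with $\inf\abs{a_n}>0$, the choice
$B_j=(\delta_{n_j},\delta_{n_j+1})$ gives $J^{(r)}$ itself, up to unitary
equivalence.

One would next like to have the theorem on $\bbZ^\nu$ and on other graphs. Let $G$
be an infinite, connected, locally finite graph with vertex set $X$. A
\emph{Jacobi matrix on $G$} will mean a Hermitian matrix $J$, essentially selfadjoint
on the finitely supported vectors in $\ell^2(X)$, with $J_{xy}=0$ unless $x=y$ or
$xy$ is an edge. Write $\chi_V$ for the projection onto $\ell^2(V)$. A \emph{window
of size $k$} is a subspace of the span of $k$ vectors of the form $\delta_x$ or
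$\chi_VJ\delta_x$, with $x\in X$ and $V\subset X$. When the degrees are bounded, one
may simply think of the vectors supported on a set of bounded cardinality. Let
$\calL$ be the set of \emph{renormalized limits} $\wti J$ defined by \eqref{1.2},
where now the ranges of the $B_j$ are windows whose size is bounded in $j$.

Recall that a tree decomposition of a finite graph is a family of sets of vertices,
called bags, indexed by the nodes of a tree. Each edge must lie in a bag, and the
bags containing a given vertex must form a nonempty subtree. The tree-width is the
least $k$ for which this is possible with bags of size at most $k+1$. The path-width
is defined in the same way, with the tree required to be a path. For an infinite
graph we take the supremum over finite subgraphs.

\begin{theorem}\label{T1.3}
Let $G$ be infinite, connected, and locally finite.
\begin{enumerate}
\item[(a)] Every Jacobi matrix on $G$ obeys
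\begin{equation}\label{1.4}
\sigma_\ess(J)=\bigcup_{\wti J\in\calL}\sigma(\wti J)
\end{equation}
if and only if $G$ has finite path-width.
\item[(b)] Every Jacobi matrix on $G$ obeys
\begin{equation}\label{1.5}
\sigma_\ess(J)=\overline{\bigcup_{\wti J\in\calL}\sigma(\wti J)}
\end{equation}
if and only if $G$ has finite tree-width.
\end{enumerate}
\end{theorem}

\begin{remarks}
1. Strips and combs fall under (a). All trees fall under (b), whatever their
degrees, and on the binary tree the closure is needed. On $\bbZ^\nu$ with
$\nu\geq2$, \eqref{1.5} fails for a real Jacobi matrix with positive entries on all
edges.

2. The failure on $\bbZ^2$ has a cause that does not involve our definition of
limit. Modulo compact operators, unbounded Jacobi matrices on $\bbZ^2$ reproduce the
resolvent of any direct sum of finite real symmetric matrices, site by site
(Theorem~\ref{T4.2}).

3. Renormalized limits are limits of Green's functions and not of matrix entries.
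They are determined by finite pieces of $J$ that move to infinity
(Proposition~\ref{P3.5}). Identifying them for a given matrix is a separate problem,
which we do not pursue.
\end{remarks}

The proof in \cite{LS} localizes trial functions with a slowly varying partition of
unity. For unbounded matrices the commutators need not be small. Moreover, a band
matrix can carry several interacting channels whose length scales have unbounded
ratios, so no one choice of intervals gives both a small error and compactness.

We use sharp cuts instead, and we apply them to the resolvent. The part of the
resolvent that crosses a cut has bounded rank, however large the entries of $J$ are.
It follows that making any number of cuts along a line costs only a constant times
the cost of the worst one. We therefore make all the cheap cuts. Each expensive cut
supplies a vector that survives in a renormalized limit. When the cuts are arranged
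in a tree, we use a different estimate, which finds the norm of the resolvent by
testing it on the solutions attached to single cuts.

Formulas like \eqref{1.1} were also obtained by $C^*$-algebra methods
\cite{GI,Man} and by the theory of limit operators \cite{RRS}. They extend to spaces
of bounded geometry with property~A \cite{Geo,SW}. For bounded Schr\"odinger
operators, Breuer, Denisov, and Eliaz \cite{BDE} proved the formula on regular trees
and found graphs where it fails; see also \cite{Eli}. Recently, Buchinger, Lindner,
and Wittig \cite{BLW} extended the localization step to unbounded band operators
whose commutators are controlled by the graph norm. For unbounded Jacobi matrices,
$\sigma_\ess$ has been computed under regularity assumptions on the coefficients;
see \cite{ST} and its references. For arbitrary $2\times2$ canonical systems, which
include the tridiagonal case, Romanov and Woracek \cite{RW} decide when
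$\sigma_\ess$ is empty, and Remling and Scarbrough \cite{RS} estimate its distance
from the origin. Normalizing at $z=i$ before taking right limits appears in the work
of Bessonov, Luki\'c, and Yuditskii \cite{BLY} on reflectionless systems.

We claim no novelty for the estimates of Section~\ref{s2}, although we prove them in
the form we need. Theorem~\ref{T2.2} is a matrix version of the weighted Hardy
inequality \cite{Muc}; compare \cite{Hardy}. Proposition~\ref{P2.3} is a
coordinate-free form of the Carleson embedding theorem of Culiuc and Treil
\cite{CT}. Both proofs use their Bellman function with a parameter, an idea they
credit to Nazarov. Theorem~\ref{T2.4} follows the testing theorems of
\cite{NTV,BCTW}. The nested intervals that remove the closure are modeled on Lindner
and Seidel \cite{LiS}. Expanders are the standard obstruction in the bounded theory
\cite{RoeW}, and the use of signed weights to make a network planar goes back at
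least to Schr{\o}der \cite{Sch}.

Section~\ref{s3} proves Theorem~\ref{T1.2} and the positive halves of
Theorem~\ref{T1.3}. Section~\ref{s4} constructs the counterexamples, and
Section~\ref{s5} treats ordinary differential operators.

\section{Localization Estimates}\label{s2}

Fix an integer $r\geq1$ and put $w(s)=\frac2\pi\min(8r^3s,3s^{-2})$. Then
\begin{equation}\label{2.1}
\int_0^\infty w(s)\,ds=\tfrac2\pi\,3^{5/3}\,r<4r
\end{equation}
Our estimates will first be obtained with an unwanted factor $(1+s^2Q)^{-1}$. The
following lemma removes it.

\begin{lemma}\label{L2.1}
Let $0\leq Q\leq1$ have rank at most $r$. There is a continuous function $k$ on
$(0,\infty)$ with $\abs k\leq w$ so that
\begin{equation}\label{2.2}
C=\int_0^\infty s\,k(s)\,C(1+s^2Q)^{-1}\,ds
\end{equation}
for every bounded operator $C$ that vanishes on $\ker Q$.
\end{lemma}

\begin{proof}
Let $q$ run over the nonzero eigenvalues of $Q$, and set
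\[
\phi(s)=2\sum_q\arctan(s\sqrt q),\qquad
k(s)=\frac2\pi\,\frac{2\sin\phi(s)-\sin2\phi(s)}{s^2}
\]
Since $\abs{2\sin\phi-\sin2\phi}\leq\min(\abs\phi^3,3)$ and $\abs{\phi(s)}\leq2rs$,
we have $\abs k\leq w$. The function
$e^{i\phi(s)}=\prod_q(1+is\sqrt q)/(1-is\sqrt q)$ vanishes at each $i/\sqrt q$. So
for $n=1,2$, the rational function $e^{in\phi(s)}(1+s^2q)^{-1}$ has no poles in the
closed upper half-plane. It equals $1$ at $0$ and is $O(s^{-2})$ at infinity. Divide
it by $s$, integrate along the real axis indented at $0$, and take imaginary parts.
This gives
\[
\frac2\pi\int_0^\infty\frac{\sin n\phi(s)}{s(1+s^2q)}\,ds=1
\]
Hence $\int_0^\infty sk(s)(1+s^2q)^{-1}ds=1$ for each $q$, which is \eqref{2.2}.
\end{proof}

We begin with cuts along a line. Let $\calH=\calH_1\oplus\dots\oplus\calH_N$, with
projections $\chi_n$, and let $\chi_{\leq n}=\chi_1+\dots+\chi_n=1-\chi_{>n}$.

\begin{theorem}\label{T2.2}
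Let $T$ be bounded and selfadjoint. Suppose each $\Gamma_n=\chi_{>n}T\chi_{\leq n}$
has rank at most $r$ and norm at most $\eta$. Then
\begin{equation}\label{2.3}
\Bigl\|T-\sum_n\chi_nT\chi_n\Bigr\|\leq8r\eta
\end{equation}
\end{theorem}

\begin{proof}
We may take $\eta=1$. The operator in \eqref{2.3} is $L+L^*$, where
$L=\sum_{m<n}\chi_nT\chi_m$. Let $Q_n=\Gamma_n^*\Gamma_n$, and let $k_n$ be the
corresponding function from Lemma~\ref{L2.1}. Given $u\in\calH$ and $s>0$, define
$x_0=0$ and
\[
y_n=k_n(s)\chi_nu,\qquad x_n=x_{n-1}+(1+s^2Q_n)^{-1}y_n
\]
Then $x_n\in\Ran\chi_{\leq n}$. So $x_{n-1}\perp y_n$, and
\[
\|\Gamma_{n-1}x_{n-1}\|^2=\|\chi_nTx_{n-1}\|^2+\|\Gamma_nx_{n-1}\|^2
\]
Therefore $e_n=\langle x_n,(1+s^2Q_n)x_n\rangle$ obeys
\begin{align*}
e_n&=\langle x_{n-1},(1+s^2Q_n)x_{n-1}\rangle
+\langle y_n,(1+s^2Q_n)^{-1}y_n\rangle\\
&\leq e_{n-1}-s^2\|\chi_nTx_{n-1}\|^2+\|y_n\|^2
\end{align*}
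Since $e_0=0\leq e_N$, summing gives
\begin{equation}\label{2.4}
\sum_n\|s\,\chi_nTx_{n-1}(s)\|^2\leq w(s)^2\|u\|^2
\end{equation}
For $m<n$, the operator $\chi_nT\chi_{\leq m}=\chi_n\Gamma_m$ vanishes on $\ker Q_m$.
So \eqref{2.2} shows that $\int_0^\infty s\,\chi_nTx_{n-1}(s)\,ds=\chi_nLu$. By
\eqref{2.1}, \eqref{2.4}, and Minkowski's inequality, $\|L\|\leq4r$.
\end{proof}

Next, consider a finite tree with root $o$ in which each node $\alpha$ is either a
leaf or has two children, $\alpha'$ and $\alpha''$. Write $\beta\leq\alpha$ if
$\beta$ is $\alpha$ or a descendant of $\alpha$. Let $P_\alpha$ be orthogonal
projections on $\calH$ with $P_\alpha=P_{\alpha'}+P_{\alpha''}$; we do not require
$P_o=1$. A \emph{nested family} consists of subspaces $F_\alpha\subset\Ran P_\alpha$
of dimension at most $r$ with $F_\alpha\subset F_{\alpha'}\oplus F_{\alpha''}$. If
$E_\alpha$ is the projection onto $F_\alpha$, then
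\begin{equation}\label{2.5}
P_\beta f=E_\beta f\qquad\text{for }f\in F_\alpha,\ \beta\leq\alpha
\end{equation}

\begin{proposition}\label{P2.3}
Let $C_\alpha$ be linear maps from the spaces $F_\alpha$ of a nested family to
$\calH$, with $C_\alpha=0$ for leaves. Suppose that
$\sum_{\beta\leq\alpha}\|C_\beta P_\beta f\|^2\leq M^2\|f\|^2$ for all $\alpha$ and
all $f\in F_\alpha$. Then, for all $g\in\calH$,
\[
\sum_\alpha\|C_\alpha E_\alpha g\|^2\leq(4rM)^2\|g\|^2
\]
\end{proposition}

\begin{proof}
Take $M=1$. Define $Q_\alpha$ on $F_\alpha$ by
$\langle f,Q_\alpha f\rangle=\sum_{\beta\leq\alpha}\|C_\beta P_\beta f\|^2$. Then
$0\leq Q_\alpha\leq1$, and $C_\alpha$ vanishes on $\ker Q_\alpha$. For $s>0$, let
\[
e_\alpha=\max_{f\in F_\alpha}\,
\bigl\{2\Real\langle g,f\rangle-\|f\|^2-s^2\langle f,Q_\alpha f\rangle\bigr\}
\]
We have $0\leq e_\alpha\leq\|P_\alpha g\|^2$, and the maximum is attained at
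$f_\alpha(s)=(1+s^2Q_\alpha)^{-1}E_\alpha g$. Using $P_{\alpha'}f_\alpha$ and
$P_{\alpha''}f_\alpha$ as trial vectors for the children, we get
\[
e_{\alpha'}+e_{\alpha''}\geq e_\alpha+s^2\|C_\alpha f_\alpha(s)\|^2
\]
Summing over the nodes that are not leaves gives
$\sum_\alpha\|sC_\alpha f_\alpha(s)\|^2\leq\|g\|^2$. By Lemma~\ref{L2.1},
$C_\alpha E_\alpha g=\int_0^\infty k_\alpha(s)\,sC_\alpha f_\alpha(s)\,ds$ with
$\abs{k_\alpha}\leq w$. Now use Minkowski's inequality and \eqref{2.1}.
\end{proof}

\begin{theorem}\label{T2.4}
Let $T$ be bounded, and let $F_\alpha$ and $\wti F_\alpha$ be nested families with
\[
\Ran P_\alpha T(1-P_\alpha)\subset F_\alpha,\qquad
\Ran P_\alpha T^*(1-P_\alpha)\subset\wti F_\alpha
\]
Suppose $\|T^*E_\alpha\|\leq M$ and $\|T\wti E_\alpha\|\leq M$ for all $\alpha$. Let
$E$ and $\wti E$ be the sums of $E_\alpha$ and $\wti E_\alpha$ over the leaves. Then
\begin{equation}\label{2.6}
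\|ET\wti E\|\leq(8r+4)M
\end{equation}
\end{theorem}

\begin{proof}
Let $D_\alpha=E_{\alpha'}+E_{\alpha''}-E_\alpha$, with $D_\alpha=0$ for leaves, and
define $\wti D_\alpha$ in the same way. By \eqref{2.5}, the $D_\alpha$ are mutually
orthogonal projections. Their sum is $E-E_o$. Since $D_\alpha\leq P_\alpha-E_\alpha$,
and likewise for $\wti D_\alpha$,
\begin{equation}\label{2.7}
D_\alpha T=D_\alpha TP_\alpha,\qquad T\wti D_\alpha=P_\alpha T\wti D_\alpha
\end{equation}
Write
\[
ET\wti E=E_oT\wti E+(E-E_o)T\wti E_o+\sum_{\alpha,\beta}D_\beta T\wti D_\alpha
\]
The first two terms have norm at most $M$ each. By \eqref{2.7}, the terms in which
$\alpha$ and $\beta$ are incomparable vanish. The sum over $\alpha=\beta$ has norm at
most $\max_\alpha\|T\wti D_\alpha\|\leq\sqrt2\,M$.

For the terms with $\beta<\alpha$, telescope along the path from $o$ to $\beta$:
\[
\sum_{\alpha>\beta}P_\beta\wti D_\alpha=\wti E_\beta-P_\beta\wti E_o
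=\wti E_\beta(1-\wti E_o)
\]
So these terms add up to $\Pi(1-\wti E_o)$, where
$\Pi=\sum_\beta D_\beta T\wti E_\beta$. For $f\in\wti F_\alpha$, \eqref{2.7} gives
\[
\sum_{\beta\leq\alpha}\|D_\beta TP_\beta f\|^2
=\sum_{\beta\leq\alpha}\|D_\beta Tf\|^2\leq M^2\|f\|^2
\]
Thus $\|\Pi\|\leq4rM$ by Proposition~\ref{P2.3}. The terms with $\beta>\alpha$ are
handled by taking adjoints.
\end{proof}

\section{The Essential Spectrum}\label{s3}

In this section $J$ is either a Jacobi matrix on $G$ or a selfadjoint band matrix.
In the second case, $G$ joins $n$ and $n'$ when $0<\abs{n-n'}\leq d$, and the sets
$V$ below are finite. We fix an enumeration of $X$. One inclusion holds on every
graph.

\begin{proposition}\label{P3.1}
Every renormalized limit has $\sigma(\wti J)\subset\sigma_\ess(J)$.
\end{proposition}

\begin{proof}
If $g\in C_c(\bbR)$ vanishes on $\sigma_\ess(J)$, then $(1+J^2)g(J)$ is compact.
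Since $R(i)B_j\to0$ weakly, $B_j^*g(J)B_j\to0$. So $\int g\,d\mu=0$.
\end{proof}

Say that $V\subset X$ has \emph{order at most $K$} if some set $S$ of at most $K$
sites meets every edge between $V$ and $V^c$. Then the matrix
$[J,\chi_V]=\chi_{V^c}J\chi_V-\chi_VJ\chi_{V^c}$ has finitely many nonzero entries,
and its columns outside $S$ are supported in $S$. So its range, $Y_V$, is a window
of size $2K$. The projection $\chi_V$ preserves the domain of $J$, either because the
finitely supported vectors are a core or because $V$ is finite. Hence
$[\chi_V,R(z)]=R(z)[J,\chi_V]R(z)$, and
\begin{equation}\label{3.1}
\Ran\chi_VR(z)\chi_{V^c}\subset R(z)Y_V,\qquad
\Ran\chi_{V^c}R(z)\chi_V\subset R(z)Y_V
\end{equation}
For a site $x$, let $Y_x$ be the span of $\delta_x$ and $J\delta_x$. This is a
window, and $\delta_x\in R(z)Y_x$.

Here is the compactness statement that we need.

\begin{lemma}\label{L3.2}
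Let $Y_j$ be windows of bounded size. After passing to a subsequence, there are maps
$B_j$ into $Y_j$ obeying \eqref{1.2} whose limit $\wti J$ has the following property.
If $z\notin\bbR$, $f_j\in R(z)Y_j$, $\|f_j\|\leq1$, and $f_j\to0$ weakly, then
\begin{equation}\label{3.2}
\limsup_{j\to\infty}\|R(z)f_j\|\leq\dist(z,\sigma(\wti J))^{-1}
\end{equation}
The right side is zero if $\sigma(\wti J)$ is empty.
\end{lemma}

\begin{proof}
We may suppose that all $Y_j$ have the same dimension $m$. Choose bijections
$\widehat B_j\colon\bbC^m\to Y_j$ so that $\Phi_j=R(i)\widehat B_j$ is an isometry.
Along a subsequence, $\Phi_j$ converges weakly to some $\Phi$, and
$\widehat B_j^*P_J(dx)\widehat B_j$ converges vaguely to some $\widehat\mu$. Let
$B_j$ be the restriction of $\widehat B_j$ to $\ker\Phi$. Then \eqref{1.2} holds.

Write $f_j=R(z)\widehat B_jc_j$. The vectors $\Phi_jc_j=(J-z)R(i)f_j$ are bounded
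and tend weakly to zero. Pass to a subsequence along which the $\limsup$ is a limit
and $c_j\to c$. Then $\Phi c=0$, so $\rho=\langle c,\widehat\mu\,c\rangle$ is
supported in $\sigma(\wti J)$. The spectral measures of $\widehat B_jc_j$ converge
vaguely to $\rho$, and their integrals of $\abs{x-z}^{-2}$ are at most $1$. Hence
\[
\int\abs{x-z}^{-2}\,d\rho\leq1,\qquad
\lim_{j\to\infty}\|R(z)f_j\|^2=\int\abs{x-z}^{-4}\,d\rho
\]
and \eqref{3.2} follows.
\end{proof}

\begin{theorem}\label{T3.3}
Suppose $X$ has a total order $\prec$ in which every initial segment has order at
most $K$, where $K\geq1$. For $x\in X$, let
\[
Y(x)=Y_x+Y_{\{y\prec x\}}+Y_{\{y\preceq x\}}
\]
If $\lambda\in\sigma_\ess(J)$, there are sites $x_j\to\infty$ and maps $B_j$ into
$Y(x_j)$, obeying \eqref{1.2}, with $\lambda\in\sigma(\wti J)$.
\end{theorem}

\begin{proof}
Let $r=4K$. For $\ell\geq1$, put
\[
\veps_\ell=4^{-\ell},\qquad\eta_\ell=\frac{2^{-\ell}}{32r},\qquad
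z_\ell=\lambda+i\veps_\ell
\]
and
\[
T_\ell=\veps_\ell^2\bigl((J-\lambda)^2+\veps_\ell^2\bigr)^{-1}
=\frac{\veps_\ell}{2i}\,\bigl(R(z_\ell)-R(\bar z_\ell)\bigr)
\]
Then $T_\ell\geq T_{\ell+1}\geq0$ and $1\in\sigma_\ess(T_\ell)$. By \eqref{3.1},
$\chi_{V^c}T_\ell\chi_V$ has rank at most $r$ for every initial segment $V$.

Fix $j$. Choose a finite set $I$, containing none of the first $j$ sites of the
enumeration, with $\|\chi_IT_j\chi_I\|\geq\frac34$. Call an initial segment $V$
\emph{$\ell$-cheap} if
\[
\|\chi_{V^c}T_\ell\chi_{V\cap I}\|\leq\eta_\ell
\]
Starting from $I_{j+1}=I$, we define $I_j\supset I_{j-1}\supset\dots\supset I_1$. The
$\ell$-cheap segments cut $I_{\ell+1}$ into consecutive blocks. By
Theorem~\ref{T2.2}, one of these blocks, $I_\ell$, obeys
\[
\|\chi_{I_\ell}T_\ell\chi_{I_\ell}\|\geq
\|\chi_{I_{\ell+1}}T_\ell\chi_{I_{\ell+1}}\|-2^{-\ell-2}
\]
Since $T_\ell\geq T_{\ell+1}\geq0$, it follows that
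\begin{equation}\label{3.3}
\|\chi_{I_\ell}T_\ell\chi_{I_\ell}\|\geq\tfrac12\qquad\text{for }1\leq\ell\leq j
\end{equation}
Pick any $x_j\in I_1$.

Now fix $\ell$. We claim that for each $j\geq\ell$ there are
$z\in\{z_\ell,\bar z_\ell\}$ and a unit vector $f_j\in R(z)Y(x_j)$ with
\begin{equation}\label{3.4}
\|R(z)f_j\|\geq\eta_\ell/\veps_\ell
\end{equation}
and that $f_j\to0$ weakly as $j\to\infty$.

If $I_\ell=\{x_j\}$, take $f_j=\delta_{x_j}$. By \eqref{3.3},
$\veps_\ell^2\|R(z_\ell)f_j\|^2\geq\frac12$, which implies \eqref{3.4}.

Otherwise, one of the segments $\{y\prec x_j\}$ and $\{y\preceq x_j\}$ separates two
points of $I_\ell$, and so it is not $\ell$-cheap. Call it $V$. For one of the two
values of $z$, there is a unit vector $u_j$, supported in $V\cap I$, so that
$g_j=\chi_{V^c}R(z)u_j$ has norm greater than $\eta_\ell/\veps_\ell$. Let
$f_j=g_j/\|g_j\|$, which lies in $R(z)Y(x_j)$ by \eqref{3.1}. Since $R(z)$ is normal,
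\[
\|R(z)f_j\|=\|R(z)^*f_j\|\geq\abs{\langle R(z)u_j,f_j\rangle}=\|g_j\|
\]
which gives \eqref{3.4}. The supports of the $u_j$ leave every finite set, so
$R(z)u_j\to0$ at each site. The same is then true of $f_j$. This proves the claim.

Apply Lemma~\ref{L3.2} to the windows $Y(x_j)$. The subsequence and the limit
$\wti J$ do not depend on $\ell$. For each $\ell$, one value of $z$ occurs infinitely
often, and we set $f_j=0$ for the other $j$. By \eqref{3.2} and \eqref{3.4},
\[
\dist(\lambda,\sigma(\wti J))\leq\veps_\ell/\eta_\ell=32r\,2^{-\ell}
\]
As $\ell$ is arbitrary, $\lambda\in\sigma(\wti J)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
In the usual order on $\{1,2,\dots\}$, initial segments have order at most $d$, and
$Y(n)\subset\ell^2([n-d,n+d])$. Use Proposition~\ref{P3.1} and Theorem~\ref{T3.3}.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{T1.3}(a)]
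Let $G$ have path-width $k$, and let $G_n$ be the subgraph induced on the first $n$
sites. Take a path decomposition of $G_n$ with bags of size at most $k+1$, and order
the sites according to the first bag in which they appear. Let $V$ be a proper
initial segment and $y$ the first site outside $V$. Every site of $V$ with a neighbor
outside $V$ lies in the first bag containing $y$. So there are at most $k+1$ such
sites.

By a diagonal argument, a subsequence of these orders converges on every pair of
sites to a total order on $X$. A violation of the bound $k+1$ involves only finitely
many sites and edges, so the bound persists in the limit. Thus Theorem~\ref{T3.3}
applies with $K=k+1$.
\end{proof}

For tree-width, the total order is replaced by a hierarchy of cuts.

\begin{lemma}\label{L3.4}
Let $G$ have tree-width $k$. There are nonempty sets $V_\alpha$ of order at most
$3k+6$, indexed by a rooted tree, with the following properties. The root has
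$V_o=X$. If $V_\alpha$ is a single site, then $\alpha$ is a leaf. Otherwise $\alpha$
has two children, whose sets partition $V_\alpha$. Each site lies in only finitely
many $V_\alpha$.
\end{lemma}

\begin{proof}
We use a standard fact \cite{GM2}. If $W$ is a set of vertices in a finite graph of
tree-width at most $k$, one can remove a set $Z$ of at most $k+1$ vertices so that
each remaining component contains at most $\abs W/2$ points of $W$. This also holds
for finite $W$ in $G$: apply it to $G_n$, and take a pointwise limit of the sets $Z$
along a subsequence.

Call $V$ a piece if it is connected and its set $W$ of outside neighbors has at most
$2k+4$ elements. For example, $X$ is a piece. Given a piece $V$ with more than one
site, let $x$ be its first site in the enumeration, choose $Z$ for $W$, and put
$S=W\cup Z\cup\{x\}$. By local finiteness, $V\setminus S$ has finitely many
components. Each lies in one component of $G-Z$ and has all its outside neighbors in
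$S$. So it has at most $\abs W/2+\abs Z+1\leq2k+4$ of them, and it is a piece.

Thus $V$ is a finite union of pieces and single sites of $S$. Every union of these
parts has order at most $\abs S\leq3k+6$. Split off the parts one at a time, and then
repeat the construction in each new piece. The first site of a piece belongs to none
of the new pieces, so every site becomes a leaf after finitely many steps.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{T1.3}(b)]
Let $\lambda\in\sigma_\ess(J)$, $\veps>0$, and $z=\lambda+i\veps$. Put $T=R(z)$,
$P_\alpha=\chi_{V_\alpha}$, and $r=6k+12$. If $V_\alpha=\{x\}$, let
$F_\alpha=\wti F_\alpha=\bbC\delta_x$ and $Y_\alpha=Y_x$. Otherwise, let
$Y_\alpha=Y_{V_\alpha}$ and
\[
F_\alpha=\Ran P_\alpha T(1-P_\alpha),\qquad
\wti F_\alpha=\Ran P_\alpha T^*(1-P_\alpha)
\]
By \eqref{3.1}, $F_\alpha\subset R(z)Y_\alpha$ and
$\wti F_\alpha\subset R(\bar z)Y_\alpha$. Both families are nested, since a vector
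supported outside $V_\alpha$ is supported outside the sets of its children. Let
$M_\alpha=\max(\|T^*E_\alpha\|,\|T\wti E_\alpha\|)$.

Apply Theorem~\ref{T2.4} to a node $\alpha$ and $N$ generations of its descendants.
As $N\to\infty$, $E$ and $\wti E$ tend strongly to $P_\alpha$. So
\[
\|P_\alpha TP_\alpha\|\leq(8r+4)\sup_{\beta\leq\alpha}M_\beta
\]
For each $n$, $T$ differs by a finite rank operator from the direct sum of the
$P_\alpha TP_\alpha$ over generation $n$. The essential norm of $T$ is $1/\veps$.
Hence there are distinct nodes $\alpha_j$ with
$M_{\alpha_j}\geq((8r+5)\veps)^{-1}$.

Since $T$ is normal, we can pass to a subsequence, replace $z$ by $\bar z$ if
necessary, and find unit vectors $f_j\in R(z)Y_{\alpha_j}$, supported in
$V_{\alpha_j}$, with $\|R(z)f_j\|\geq((8r+5)\veps)^{-1}$. Each site lies in finitely
many $V_\alpha$, so $f_j\to0$ weakly. Lemma~\ref{L3.2} now gives $\wti J\in\calL$
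with
\[
\dist(\lambda,\sigma(\wti J))\leq(8r+5)\veps
\]
Together with Proposition~\ref{P3.1}, this proves \eqref{1.5}.
\end{proof}

Definition \eqref{1.2} refers to the whole operator $J$. We close the section by
showing that, like an ordinary right limit, a renormalized limit depends only on
finite pieces of the matrix far away. In particular, it can be computed from finite
truncations.

\begin{proposition}\label{P3.5}
Let $J$ be a Jacobi matrix on $G$, and let \eqref{1.2} hold. There are finite sets
$\Lambda_j$, eventually disjoint from each finite set, so that
$B_j^*P_{J_j}(dx)B_j\to d\mu$ vaguely whenever the $J_j$ are selfadjoint operators
with $J_j\delta_x=J\delta_x$ for $x\in\Lambda_j$. Conversely, any $\mu$ with this
property is supported in $\sigma_\ess(J)$.
\end{proposition}

\begin{proof}
Let $v_j$ be a column of $B_j$, and put $\psi_{j,n}=R(i)^nv_j$. For fixed $n\geq1$,
$\psi_{j,n}\to0$ weakly. Approximate $\psi_{j,n}$ in graph norm by a finitely
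supported vector, and delete its entries on a finite set that grows slowly enough
with $j$. This gives $\varphi_{j,n}$, with finite supports leaving every finite set,
so that $\|(J-i)(\psi_{j,n}-\varphi_{j,n})\|\to0$. Let $\Lambda_j$ be the union of
these supports over all columns and all $n\leq n_j$, where $n_j\to\infty$ slowly.

Then $(J_j-i)\varphi_{j,n}=\psi_{j,n-1}+o(1)$. By induction,
$(J_j-i)^{-n}B_j-R(i)^nB_j\to0$ for each $n\geq1$. So the integrals of
$(1+x^2)^{-1}(x\pm i)^{-n}$ against the two sequences of measures differ by $o(1)$.
The functions $(x\pm i)^{-n}$ span a dense subspace of $C_0(\bbR)$, so the vague
limits agree.

For the converse, let $\lambda\notin\sigma_\ess(J)$. A good approximation $K$ to
$P_J(\{\lambda\})$ by a Hermitian matrix with finitely many nonzero entries has
$\lambda\notin\sigma(J+K)$. Take $J_j=J+K$ for large $j$.
\end{proof}

\section{Graphs of Infinite Width}\label{s4}

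We now prove necessity in Theorem~\ref{T1.3}. The idea is that sites with very large
entries carry almost no $\ell^2$ mass at finite energy, so they can serve as wires.

Let $A$ and $\widehat A$ be real symmetric matrices indexed by finite sets
$X_0\subset\widehat X$. Say that $\widehat A$ \emph{extends} $A$ if its block on
$\widehat X\setminus X_0$ is invertible and the Schur complement of that block is
$A$. Equivalently, each $u$ on $X_0$ has a unique continuation $Uu$ to $\widehat X$
with $\widehat AUu=0$ off $X_0$, and $\widehat AUu=Au$ on $X_0$. The second
description shows that the relation is transitive. The graph of a matrix has an edge
for each nonzero off-diagonal entry. A \emph{star} of $A$ is a site together with its
neighbors in the graph of $A$.

\begin{lemma}\label{L4.1}
For each $A$ there is a planar graph $H$ of degree at most $3$ so that every
subdivision of $H$ is the graph of an extension of $A$ with nonnegative off-diagonal
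entries. Each row of the matrix $U$ of this extension is supported in at most $C_0$
stars of $A$, where $C_0$ is an absolute constant. If the graph of $A$ is a tree,
then $H$ can be taken to be a tree.
\end{lemma}

\begin{proof}
For a real vector $\xi$ and $s=\pm1$, the matrix
\begin{equation}\label{4.1}
\begin{pmatrix}A-s\xi\xi^t&\xi\\ \xi^t&-s\end{pmatrix}
\end{equation}
extends $A$, and the value of $Uu$ at the new site is $s\,\xi^tu$. Taking
$\xi=\abs{A_{xy}}^{1/2}(\delta_x+\delta_y)$ and $s=\operatorname{sgn}A_{xy}$
subdivides the edge $xy$ into two edges with positive entries. However often an edge
is subdivided, the values along it depend only on those at its ends.

First we remove crossings; for a tree this step is omitted. Draw the graph with
straight edges in general position. Surround each crossing by a small circle, and
subdivide the two edges at the points $y_1,\dots,y_4$, in cyclic order, where they
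meet it. Apply \eqref{4.1} with $s=1$ and
\[
\xi=\delta_{y_1}+\delta_{y_2}+a_{13}\delta_{y_3}+a_{24}\delta_{y_4}
\]
where $a_{13}$ and $a_{24}$ are the entries on the crossing edges. These two edges
disappear. In their place we get a wheel with rim $y_1y_2y_3y_4$, which is planar.

Next we lower the degrees. Let $x$ have neighbors $y_1,\dots,y_n$ in cyclic order,
with entries $c_1,\dots,c_n$ and $n\geq4$. Replace $x$ by a path
$x_1,p_1,x_2,\dots,p_{n-1},x_n$, where $x_1=x$ and the new sites have zero diagonal
entries. Put $c_i$ on the edge $x_iy_i$, $-1$ on $p_ix_i$, and $1$ on $p_ix_{i+1}$.
The equations at the new sites have the unique solution
\[
u(x_i)=u(x),\qquad u(p_i)=-\sum_{l>i}c_lu(y_l)
\]
Inserting it in the other rows gives back the previous matrix, so this is an
extension. The operation preserves planarity and takes trees to trees. Perform it at
each site of degree at least $4$, and finally subdivide every edge once. This defines
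$H$. Further subdivisions are made by \eqref{4.1}.

After the first step, each value of $Uu$ depends only on the ends of at most two
original edges. The new sites have degree at most $4$, and the values at the
neighbors of an original site depend only on its star. So after the second step each
value depends on a bounded number of stars. Subdividing at most doubles this number.
\end{proof}

We will use two theorems of Robertson and Seymour. For each finite planar graph $H$,
every finite graph of large enough tree-width has $H$ as a minor \cite{GM5}. For each
finite tree $H$, every finite graph of large enough path-width has $H$ as a minor
\cite{GM1}. If $H$ has degree at most $3$, a graph with $H$ as a minor contains a
subdivision of $H$.

\begin{theorem}\label{T4.2}
Let $A=\bigoplus_{m\geq1}A_m$, where $A_m$ is a real symmetric matrix indexed by a
finite set $X_m$. Suppose that $G$ has infinite tree-width, or that $G$ has infinite
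path-width and the graph of each $A_m$ is a tree. Then the $X_m$ can be identified
with disjoint subsets of $X$, and there is a real Jacobi matrix $J$ on $G$ with
nonnegative off-diagonal entries, so that the following hold. Here $\chi$ denotes
restriction to $\bigcup_mX_m$.
\begin{enumerate}
\item[(i)] $g(J)-\chi^*g(A)\chi$ is compact for every $g\in C_0(\bbR)$. In
particular, $\sigma_\ess(J)=\sigma_\ess(A)$.
\item[(ii)] Let $\rho$ be a diagonal entry of the measure of some $\wti J\in\calL$.
Then $\rho$ is the vague limit of spectral measures $\langle u_j,P_A(dx)u_j\rangle$,
where $(A-i)^{-1}u_j\to0$ weakly and each $u_j$ is supported in a number of stars of
$A$ that is bounded in $j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Deleting one vertex lowers either width by at most one. So by Lemma~\ref{L4.1} and
the theorems just quoted, $G$ has disjoint finite subgraphs that are the graphs of
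extensions $\widehat A_m$ of $A_m$, with maps $U_m$ as in the lemma.

Let $D_m$ be diagonal, equal to $1$ on $X_m$ and to $t_m>0$ on the other sites of the
$m$th subgraph. Then $J_m=D_m\widehat A_mD_m$ also extends $A_m$, with the map
$D_m^{-1}U_m$. As $t_m\to\infty$, this map tends to continuation by zero, and
\[
(J_m-i)^{-1}=D_m^{-1}(\widehat A_m-iD_m^{-2})^{-1}D_m^{-1}\to(A_m-i)^{-1}\oplus0
\]
Here we used that $\widehat A_m-i\chi_{X_m}$ has the invertible Schur complement
$A_m-i$. Choose $t_m$ so that both errors have norm at most $1/m$. Let $J$ be the
direct sum of the $J_m$ and of a diagonal matrix on the unused sites whose entries
tend to infinity. It is essentially selfadjoint, being a direct sum of finite
matrices. By construction, (i) holds for $g(x)=(x\pm i)^{-1}$. The Stone--Weierstrass
theorem extends it to all $g\in C_0(\bbR)$.

Let $U=\bigoplus_mD_m^{-1}U_m$, viewed as a map into $\ell^2(X)$. Then $U^*-\chi$ is
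compact, and $U^*J=A\chi$ on finitely supported vectors. Let $v_j$ be the columns of
$B_j$ that give $\rho$, and put $f_j=R(i)v_j$ and $u_j=U^*v_j$. The graph of $J$ has
degree at most $3$, so $v_j$ is supported on a bounded number of sites. By
Lemma~\ref{L4.1}, $u_j$ is supported in a bounded number of stars. Moreover,
\[
u_j=U^*(J-i)f_j=(A-i)\chi f_j-i(U^*-\chi)f_j
\]
Since $f_j\to0$ weakly, $\|(A-i)^{-1}u_j-\chi f_j\|\to0$. For $g\in C_c(\bbR)$ and
$h(x)=(1+x^2)g(x)$, (i) now gives
\[
\langle v_j,g(J)v_j\rangle=\langle f_j,h(J)f_j\rangle
=\langle\chi f_j,h(A)\chi f_j\rangle+o(1)=\langle u_j,g(A)u_j\rangle+o(1)
\]
which proves (ii).
\end{proof}

In both of our applications $A$ is bounded, so the $u_j$ are bounded and tend weakly
to zero.

\begin{proof}[Proof of necessity in Theorem~\ref{T1.3}(b)]
There are $c>0$ and connected $3$-regular graphs with $N_m\to\infty$ vertices whose
Laplacians $A_m$ have spectrum in $\{0\}\cup[c,6]$; see \cite{HLW}. If $G$ has
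infinite tree-width, Theorem~\ref{T4.2} gives $J$ with $0\in\sigma_\ess(J)$. The
projection $\Pi$ onto $\ker A$ obeys $\|\Pi\delta_x\|=N_m^{-1/2}$ for $x\in X_m$.
The vectors $u_j$ in (ii) tend weakly to zero and have boundedly many nonzero
entries, so $\Pi u_j\to0$. Thus no $\wti J\in\calL$ has spectrum in $(-c,c)$, and
\eqref{1.5} fails.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{T1.3}(a)]
Let $X_m$ be the rooted tree of depth $m$ in which each site above the last
generation has $m$ children. The height of a site is its distance from the last
generation. Let $A_m$ have the entry $m^{-1/2}$ on each edge, the diagonal entry $2$
at the leaves, and zero diagonal elsewhere. The off-diagonal part, $A^0$, of $A$ is
a partial isometry plus its adjoint, so $\|A^0\|\leq2$.

Restrict $A_m$ to a site of height $h$ and its descendants. By the Perron--Frobenius
theorem, the top eigenvector is radial. So the top eigenvalue $\lambda_h$ is that of
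the $(h+1)\times(h+1)$ Jacobi matrix with $a_n=1$, $b_1=2$, and all other $b_n=0$.
The $\lambda_h$ increase strictly to $\frac52$, which is the top eigenvalue of the
half-line matrix, with eigenvector $2^{-n}$. If $G$ has infinite path-width,
Theorem~\ref{T4.2} therefore gives $J$ with $\frac52\in\sigma_\ess(J)$.

Let $u_j$ be as in (ii). We claim that, along a subsequence, there is
$\theta<\frac52$ so that $g(A)u_j\to0$ for all $g\in C_c((\theta,\infty))$. Split
$u_j$ into boundedly many vectors with disjoint supports, each inside one star. These
also tend weakly to zero, so we may suppose that $u_j$ is supported in a single star,
with center of height $h_j$ in $X_{m_j}$. Along a subsequence, one of three cases
occurs.

If $m_j$ is bounded, then $u_j\to0$ in norm.

If $h_j\to\infty$, then $A^nu_j=(A^0)^nu_j$ for each $n$ and all large $j$. By
polynomial approximation, $\theta=2$ works.

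If $m_j\to\infty$ and $h_j=h$, then $u_j$ is supported in the subtree of a site of
height $h+1$. Deleting the edge above that site changes $A$ by an operator of norm
$m_j^{-1/2}\to0$. So $\theta=\lambda_{h+1}$ works.

This proves the claim. Hence $\frac52$ lies in no $\sigma(\wti J)$, and \eqref{1.4}
fails.
\end{proof}

\begin{remark}
If $G$ has bounded degree, as $\bbZ^\nu$ does, the entries on all edges can be made
positive. Add to $J$ a compact Jacobi matrix $K$ that is positive on every edge. If
one of the sequences $R(i)B_j$ and $(J+K-i)^{-1}B_j$ tends weakly to zero, their
difference tends to zero in norm. Also, $g(J+K)-g(J)$ is compact for
$g\in C_0(\bbR)$. So neither $\sigma_\ess$ nor $\calL$ changes.
\end{remark}

\section{Differential Operators}\label{s5}

Theorem~\ref{T2.2} allows the spaces $\calH_n$ to be infinite-dimensional, so the
proof of Theorem~\ref{T1.2} carries over to the continuum. Let $H$ be selfadjoint on
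$L^2((0,\infty);\bbC^d)$ with resolvent $R(z)$, and put
$N_x=\Ran[\chi_{(0,x)},R(i)]$.

\begin{theorem}\label{T5.1}
Suppose that $\sup_x\dim N_x<\infty$ and that each $\chi_{(0,x)}R(i)$ is compact.
Then $\sigma_\ess(H)$ is the union of the supports of all vague limits of spectral
measures of unit vectors $f_j\in N_{x_j}$, where $x_j\to\infty$ and $f_j\to0$ weakly.
\end{theorem}

\begin{remark}
For an ordinary differential operator that is regular on each $[0,x]$, the vectors
in $N_x$ solve $Hf=if$ on both sides of $x$, and both hypotheses hold. This covers,
for example, every selfadjoint realization of $-d^2/dx^2+V$ with a Hermitian matrix
potential that is integrable on each $(0,x)$. Nothing is assumed at infinity.
\end{remark}

\begin{proof}
One inclusion is proved as in Proposition~\ref{P3.1}. For the other, let
$S(z)=(H-i)R(z)=(1-(z-i)R(i))^{-1}$. Then
\[
[\chi_{(0,x)},R(z)]=S(z)[\chi_{(0,x)},R(i)]S(z)
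\]
So \eqref{3.1} holds for $V=(0,x)$, with $S(z)N_x$ in place of $R(z)Y_V$.
Lemma~\ref{L3.2} holds with the same replacement. In its proof, let $\Phi_j$ be an
isometry onto $N_{x_j}$ and use the measures $(1+t^2)\Phi_j^*P_H(dt)\Phi_j$. The
factor $1+t^2$ does not affect supports.

By the compactness hypothesis, $(0,\infty)$ can be divided into consecutive bounded
intervals whose projections $\chi_n$ obey $\|\chi_nR(i)\|\to0$. Run the proof of
Theorem~\ref{T3.3} with these intervals as sites. For fixed $\ell$,
$\|\chi_nT_\ell\chi_n\|\to0$. So by \eqref{3.3}, $I_\ell$ contains more than one
interval when $j$ is large, and $f_j$ comes from a cut at one of the two ends of the
chosen interval. Apply Lemma~\ref{L3.2} first to the left ends and then to the right
ends. For each $\ell$, one of the two limits has spectrum within $32r\,2^{-\ell}$ of
$\lambda$. Hence $\lambda$ lies in the spectrum of one of them, and so in the support
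of a diagonal entry of its measure.
\end{proof}

\end{document}
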